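\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\GK}{\mathsf{GK}}
\newcommand{\s}{\mathsf{S}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\cut}{cut}

\title{Where $\mathsf{LS}_{12}$ and $\mathsf{S}_{16}$ appear in the cohomology of moduli spaces of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all pairs $(g,n)$ for which $\LL\s_{12}$, $\s_{16}$, or $\s_{12}$ appears in $H^*_c(\M_{g,n})$. For $\LL\s_{12}$ the condition is $g\geq1$ and $3g+2n\geq26$. For $\s_{16}$ it is $g\geq1$ and $3g+2n\geq33$, with exactly two exceptions, $\M_{11,2}$ and $\M_{12}$. The main new tool is an injection from the weight 11 cohomology of $\M_{g-h}$ into the weight 13 cohomology of $\M_g$, for each odd $h\geq3$.
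\end{abstract}

\maketitle

\section{Introduction}

The rational cohomology of $\M_{g,n}$ is of Tate type exactly when $g=0$ or $3g+2n\leq24$ \cite[Theorem~1.5]{CLPW1}. Beyond this range, the first other structures to occur in compactly supported cohomology are $\s_{12}$ in weight 11, $\LL\s_{12}$ in weight 13, and $\s_{16}$ and $\LL^2\s_{12}$ in weight 15 \cite{BFP,CLP1,CLP2}. Here $\LL=H^2(\mathbb P^1)$, and $\s_{12}$ and $\s_{16}$ are the rank two structures attached to the cusp forms of level one and weights 12 and 16.

A basic question about each of these structures is for which $(g,n)$ it appears. Canning, Larson, Payne, and Willwacher \cite{CLPW2} proved vanishing bounds for $\LL\s_{12}$ and $\s_{16}$, and computed their multiplicities in the first cases past those bounds. We answer the question for all $g$ and $n$.

\subsection{Weight 13 cohomology}
By \cite[Proposition~1.1 and Theorem~1.2]{CLPW2}, $\gr^W_{13}H^*_c(\M_{g,n})$ is zero for $3g+2n\leq25$, and is nonzero for $g\geq1$ and $3g+2n\in\{26,27\}$. Belli \cite{Belli} extended the computation to $3g+2n=28$, and Euler characteristics for small $g$ and $n$ are computed in \cite[\S5]{CLPW1}. We extend the nonvanishing to the whole range.

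\begin{thm}\label{thm:13}
The structure $\LL\s_{12}$ appears in $H^*_c(\M_{g,n})$, that is, $\gr^W_{13}H^*_c(\M_{g,n})\neq0$, if and only if $g\geq1$ and $3g+2n\geq26$.
\end{thm}

\noindent The hardest case is $n=0$. For $g\geq12$ it follows from the next result, a weight 13 counterpart of the exterior square summand in weight two found by Payne and Willwacher \cite[Theorem~1.2]{PW1}.

\begin{thm}\label{thm:inj13}
For all $g$ and $k$ there is an injective map
\[
\bigoplus_{\substack{3\leq h\leq g-2\\ h\text{ odd}}}\gr^W_{11}H^{k-2h-3}_c(\M_{g-h})\otimes\LL\longrightarrow\gr^W_{13}H^k_c(\M_g).
\]
\end{thm}

\subsection{Weights 11 and 15 and appearances of $\s_{16}$}
The multiplicity of $\s_{16}$ is computed in \cite[\S6]{CLPW2} for $3g+2n\leq36$. It vanishes for $3g+2n\leq32$ and for $\M_{12}$. We find that there is exactly one more case of vanishing in positive genus.

\begin{thm}\label{thm:15}
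Let $2g-2+n>0$.
\begin{enumerate}
\item The structure $\s_{16}$ appears in $H^*_c(\M_{g,n})$ if and only if $g\geq1$, $3g+2n\geq33$, and $(g,n)\notin\{(11,2),(12,0)\}$.
\item The structure $\s_{12}$ appears in $H^*_c(\M_{g,n})$ if and only if $g\geq1$, $3g+2n\geq25$, and $(g,n)\neq(8,1)$.
\end{enumerate}
\end{thm}

\noindent The closest earlier result is due to Payne and Willwacher \cite{PW4}. For $g\geq1$, $3g+2n\geq25$, and $(g,n)\neq(8,1),(12,0)$, they show that at least one of the Euler characteristics in weight 11 and in type $(15,0)$ is nonzero, and that the first is nonzero if $g\leq2000$. We construct cycles instead, which lets us treat each structure separately.

Without marked points, our cycles enlarge the summand $\mathbb V^{14,k-30}_{g-2}$ of \cite[Theorem~1.6]{CLPW2} and its weight 11 analogue \cite[Theorem~1.1]{PW3}. Let $\mathbb W^{r,d}_j$ be the part of
\[
\Sym\Big(\bigoplus_{h\geq0,\,s\geq1}W_0H^*_c(\M_{h,s})^{\mathbb S_s}\Big)
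\]
of degree $d$ in which $\sum s=r$ and $\sum(h+s-1)=j$. The earlier summands use only $s=1$.

\begin{thm}\label{thm:inj15}
For $N\in\{11,15\}$ there is an injective map $\mathbb W^{N-1,k-2N}_{g-2}\otimes\s_{N+1}\to\gr^W_NH^k_c(\M_g)$.
\end{thm}

We do not determine the multiplicities in general, and we do not treat $\LL^2\s_{12}$. Our own computations are by hand. For bounded genus we quote computer-assisted results from \cite{Belli,CGP1,CLPW2,PW4}.

\section{Graph complexes in types $(11,0)$ and $(15,0)$}

\subsection{The dual Getzler--Kapranov complex}
We use complex coefficients and write $\gr_{p,q}$ for the part of Hodge type $(p,q)$ in $\gr^W_{p+q}$. The structures $\s_{12}$, $\LL\s_{12}$, and $\s_{16}$ are detected by the types $(11,0)$, $(12,1)$, and $(15,0)$, respectively.

The Getzler--Kapranov complex $\GK^{p,q}_{g,n}$ computes $\gr_{p,q}H^*_c(\M_{g,n})$; see \cite[\S2]{CLPW2}. Its dual $C^{p,q}_{g,n}$ is spanned by isomorphism classes of stable graphs $\Gamma$ equipped with an element of $H^{p,q}(\Mb_\Gamma)^\vee$ and an orientation. Here $\Mb_\Gamma=\prod_v\Mb_{g_v,H(v)}$, where $H(v)$ is the set of half-edges at $v$. An orientation is a product of odd symbols $x_e$, one for each edge. The degree is $p+q$ plus the number of edges. The differential $\partial$ is the sum over edges $e$ of the operation that applies $\partial/\partial x_e$, contracts $e$, and pushes forward.

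\subsection{Marked half-edges}
Fix $N\in\{11,15\}$. For a finite set $S$, let $\Lambda_S$ be the exterior algebra on odd symbols $\omega_s$, $s\in S$, and put $\omega_B=\sum_{s\in B}\omega_s$. By \cite{CLP1} and \cite[\S4]{CLPW2}, $H^{N,0}(\Mb_{g,S})=0$ for $g\neq1$, and
\[
H^{N,0}(\Mb_{1,S})^\vee=\Lambda_S^{N-1}/\Lambda_S^{N-2}\omega_S .
\]
Attaching a rational curve with markings $B$ at a point $p$ induces $\omega_p\mapsto\omega_B$. Forgetting $p$ induces $\omega_p\mapsto0$.

Let $X^r_{g,n}$ be spanned by stable graphs of type $(g,n)$ with one special vertex $*$ of genus 1, decorated by $\Lambda^r_S$, where $S=H(*)$. All other vertices have genus 0 and carry no loops. The differential contracts the edges that are not loops. A half-edge $s\in S$ is \emph{marked} in a monomial if $\omega_s$ occurs in it. By \cite[Proposition~3.2]{PW3} and \cite[Lemma~5.1]{CLPW2}, the inclusion
\begin{equation}\label{eq:qi}
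X^{N-1}_{g,n}/X^{N-2}_{g,n}\omega_S\subset C^{N,0}_{g,n}
\end{equation}
is a quasi-isomorphism. See \cite{CLPW3} for a general study of such complexes.

Gluing graphs along their special vertices defines a graded commutative product on $X$, and $\partial$ is a derivation. The following are cycles: the unmarked loop $K$ at $*$, the loop $J$ with one marked end, the marked leg $\ell_i$ at $*$, and the unmarked leg $E_i$ at $*$.

Graphs with an unmarked half-edge at $*$ span a differential ideal. Let $F$ be the quotient. We call the marked edges of a graph in $F$ its \emph{hairs}. A hair together with its mark is even. Removing $*$ decomposes a graph into components. Those of genus $h$ with $s$ hairs and $m$ legs form the $\mathbb S_s$-coinvariants of the weight zero complex of $\M_{h,s+m}$ \cite{CGP2}. Thus $H(F)$ is freely generated, for this product, by the $\ell_i$ and the duals of $W_0H^*_c(\M_{h,s+m})^{\mathbb S_s}$ with $s\geq1$. The part without legs is dual to $\mathbb W$.

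We write $Y$ for the tripod with three hairs. For odd $h\geq3$, let $W_h$ be the wheel with $h$ spokes, and let $W_h^\bullet$ be the same wheel with a hair at the hub. Both are cycles, because contracting any edge of the wheel creates a double edge. The class of $W_h$ is nonzero \cite[Proposition~9.1]{Wil}. Hence so is that of $W_h^\bullet$, as one sees by forgetting the hair.

\subsection{Two constructions of cycles}
The first construction is dual to the reattachment of legs used in \cite{TW,PW1,PW3}. Let $\Gamma$ be a generator of $F$ without legs, or a wheel disjoint from $*$. For a set $D$ of half-edges at non-special vertices, let $\Gamma_D$ be obtained by moving $D$ to $*$, unmarked. Put
\[
\rho(\Gamma)=\sum_D(-1)^{|D|}\Gamma_D,
\]
where disconnected and unstable terms are discarded.

\begin{lem}\label{lem:rho}
The map $\rho$ commutes with $\partial$. For $\Gamma\in F$, the image of $\rho(\Gamma)$ in $F$ is $\Gamma$.
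\end{lem}

\begin{proof}
The second claim is clear. For the first, begin by keeping all terms. Let $e$ be an edge of $\Gamma$ between non-special vertices. The terms in which neither half of $e$ is moved contribute the sum defining $\rho(\Gamma/e)$. If both halves are moved, $e$ is a loop and is not contracted. If one half is moved, contracting $e$ merges a vertex $v$ into $*$. The result is the same whether or not a second half-edge at $v$ lies in $D$, so these terms cancel. Contracting a hair at $v$ moves its mark to a second half-edge at $v$, and these terms cancel by varying a third.

It remains to see that the discarded terms contribute no connected stable graph to the boundary. Such a contribution comes from a term with exactly one unstable vertex $v$, by contracting an edge at $v$. If $v$ is bivalent, the contractions of its two edges cancel. Suppose $v$ is univalent. If its edge is marked, the contraction is zero. Otherwise, the terms in which the other half of this edge does and does not lie in $D$ have equal contractions and opposite signs.
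\end{proof}

The terms of $\rho(W_h^\bullet)$ in which the hair becomes a loop add up to $-J\rho(W_h)$. Therefore
\begin{equation}\label{eq:beta}
\beta_h=\sum_{|D|\leq h-2}(-1)^{|D|}(W_h^\bullet)_D
\end{equation}
is a cycle in $X^1$, where $D$ now runs over sets of half-edges of spokes at the hub. Its terms have no loops.

For the second construction, let $\Gamma$ be a loopless stable graph of type $(h,m)$ with all vertices of genus 0 and with orientation $o$. Given a half-edge $l$, place $*$ at the midpoint of the edge or leg containing $l$. Call the new edge on the side of $l$ $e'$, and let the other piece keep its old name. Let $a,b$ be the half-edges at $*$, with $a$ in $e'$, and give this graph the orientation and decoration $x_{e'}\,o\,\omega_a\omega_b$. For an edge, the result is the same for both of its halves. Let $\cut(\Gamma)\in X^2_{h+1,m}$ be the sum over all edges and legs.

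\begin{lem}\label{lem:cut}
If $\zeta$ is a cycle, then so is $\cut(\zeta)$.
\end{lem}

\begin{proof}
Contracting the old edges gives $-\cut(\partial\zeta)$. Contracting the new edges gives, for each vertex $v$, the graph $\Gamma$ with $v$ made special and decorated by $\sum_{l\in H(v)}(\omega_{H(v)}-\omega_l)\omega_l=0$.
\end{proof}

\section{Infinite families of classes in types $(11,0)$ and $(15,0)$}

\begin{proof}[Proof of Theorem~\ref{thm:inj15}]
For $n=0$, define $\tau\colon X^N\to F$ by deleting one marked edge together with its mark, in all possible ways, and discarding the terms that are not generators of $F$.

This is a chain map. Indeed, deleting one edge commutes with contracting another, except that contracting a marked edge moves its mark to a new edge, which can then be deleted. The contracted vertex had valence at least 3 and no loop, so such a term retains an unmarked half-edge at $*$ and vanishes in $F$. A discarded term is disconnected, or has a bivalent vertex, or has an unmarked half-edge at $*$. In each case its boundary vanishes in $F$.

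Let $w\in F$ be a cycle without legs, with $N-1$ hairs and loop order $g-2$. Then $K\rho(w)$ is a cycle in $X^{N-1}_{g,0}$. Multiplying by $\omega_S$ gives $\pm2J\rho(w)$ plus multiples of $K$, so
\[
\tau\big(K\rho(w)\omega_S\big)=\pm2w.
\]
Multiplication by $\omega_S$ is defined on the quotient in \eqref{eq:qi}. Hence $w\mapsto K\rho(w)$ is injective on homology. If $w$ has $d$ edges other than hairs, then $K\rho(w)$ has degree $2N+d$. The $\s_{N+1}$-isotypic part of the Getzler--Kapranov complex is the tensor product of $\s_{N+1}$ with this combinatorial complex, and the theorem follows.
\end{proof}

\begin{prop}\label{prop:legs}
Suppose $H(F)$ contains a nonzero class $w$ without legs, with $s$ hairs and loop order $j$. Then $\gr_{N,0}H^*_c(\M_{g,n})\neq0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $n=0$, $s=N-1$, and $g=j+2$;
\item[(b)] $n=N-s\geq1$ and $g=j+1$;
\item[(c)] $k:=N-2-s\geq1$, $n\geq k+3$, and $g\in\{j+1,j+2\}$.
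\end{enumerate}
\end{prop}

\begin{proof}
Case (a) is Theorem~\ref{thm:inj15}. In the other cases it suffices to find a cycle $z\in X^{N-1}_{g,n-1}$ whose class in $H(F)$ is nonzero. For then $E_nz$ is a cycle in \eqref{eq:qi}, and multiplying it by $\omega_S$ and projecting to $H(F)$ gives $\pm\ell_n[z]\neq0$.

In case (b), take $z=\ell_1\cdots\ell_{n-1}\rho(w)$. In case (c), put $h=g-1-j\in\{0,1\}$ and $m=n-k\geq3$. The weight zero cohomology of $\M_{h,m}$ is nonzero; see \cite[Theorem~1.2]{CGP2} for $h=1$. Let $\zeta$ be a cycle representing a nonzero class in its dual, and take
\[
z=\cut(\zeta)\,\ell_{m+1}\cdots\ell_{n-1}\,\rho(w).
\]
The part of $\cut(\zeta)$ divisible by $\ell_1$ is $\pm\ell_1\zeta'$, where $\zeta'$ is $\zeta$ with its first leg turned into a hair. Hence $[z]\neq0$ in $H(F)$.
\end{proof}

\begin{cor}\label{cor:ranges}
We have $\gr_{N,0}H^*_c(\M_{g,n})\neq0$ in each of the following cases:
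\begin{enumerate}
\item $N=15$, $1\leq g\leq10$, and $3g+2n\geq37$;
\item $g\geq11$ and $n\geq6$;
\item $g\geq19$ and $n\leq5$;
\item $N=11$ and $(g,n)=(12,0)$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Apply (c) to $w=Y^a$ with $a=\lfloor(g-1)/2\rfloor\leq4$. Here $k=13-3a$, and the hypothesis gives $n\geq16-3a$.

(2) Apply (c) to $w=Y^aW_h^\bullet$, with $a=2$ for $N=11$ and $a=3$ for $N=15$. Then $k=a$. Choose $h\geq3$ odd with $g-1-2a\in\{h,h+1\}$.

(3) Write $s=N-\max(n,1)=3a+r$ with $r\in\{1,2,3\}$. Apply (a) or (b) to $w=Y^a(W_3^\bullet)^{r-1}w'$, where $w'$ has one hair and genus $h=j-2a-3(r-1)$. In all cases $h\geq6$. A nonzero $w'$ exists because $W_0H^*_c(\M_h)\neq0$ for $h\geq6$ \cite{CGP1}, and this space injects into $W_0H^*_c(\M_{h,1})$.

(4) The invariants in $W_0H^*_c(\M_{1,5})$ and in $W_0H^*_c(\M_{2,2})$ each have Euler characteristic $-1$; see \eqref{eq:zh}. The product of $Y$ with a nonzero class from each has $s=j=10$. Apply (a).
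\end{proof}

\section{A low excess computation in type $(15,0)$}

\begin{prop}\label{prop:112}
We have $\gr_{15,0}H^*_c(\M_{11,2})=0$.
\end{prop}

\begin{proof}
We use the cochain complex $B^{15}_{11,2}$ of \cite[\S\S5--6]{CLPW2}. Its generators have at least 15 marked half-edges. After blowing up $*$, marked half-edges become $\omega$-legs and unmarked ones become $\epsilon$-legs. A component of loop order $h$ with $m$ numbered legs has excess $3h+\#\omega+3\#\epsilon+2m-3\geq0$. Generators with 17, 16, and 15 marks have total excess 0, 2, and 4, and there are no others.

Filter by the valence of $*$ plus the number of marks. The first differential splits non-special vertices, so its cohomology is spanned by products of weight zero classes of components. Components with $h>0$ and excess at most 4 contribute nothing. Indeed, the weight zero cohomology vanishes for $\M_{1,1}$, $\M_{1,2}$, and $\M_{2,1}$, and is $V_{1^3}$ and $V_{21^2}$ for $\M_{1,3}$ and $\M_{1,4}$ \cite{CGP2}.

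What remains is spanned by trivalent trees modulo the Jacobi relation. A basis, with each tree named by its legs, is as follows.
\[
\begin{array}{c|l}
\text{excess}&\\ \hline
0&Y=(\omega,\omega,\omega),\quad \ell_i=(\omega,i)\\
1&J=(\epsilon,\omega),\quad A_i=(i,\omega,\omega)\\
2&T=(\epsilon,\omega,\omega),\quad E_i=(\epsilon,i),\quad P_1=(1,2,\omega)\\
3&K=(\epsilon,\epsilon),\quad R_i=(i,\epsilon,\omega),\quad P_2=(1,2\,|\,\omega,\omega)\\
4&V_i=(i,\epsilon\,|\,\omega,\omega),\quad Q=(1,2,\epsilon),\quad P_3=(1,2,\omega,\omega,\omega)
\end{array}
\]
We orient an $\omega$-leg by $x\omega$, and put internal edges before $\epsilon$-legs. The odd elements are $\ell_i,T,K,R_i,P_2,Q$. Exchanging the two legs fixes $P_1,P_2,Q$ and changes the sign of $P_3$.

The degree of a trivalent forest is determined by its filtration degree, so only the next differential remains. It is $d+\delta_\omega$, where $\delta_\omega$ changes an $\omega$ to an $\epsilon$ and $d$ fuses two half-edges at $*$, at most one of which is marked. The operator $d$ is a sum over pairs of components. For $i\neq j$ it is given by
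\begin{gather*}
JJ\mapsto-T,\quad J\ell_i\mapsto A_i,\quad K\ell_i\mapsto-2R_i,\quad KA_i\mapsto2V_i,\quad JR_i\mapsto-V_i,\\
E_i\ell_j\mapsto P_1,\quad E_1E_2\mapsto Q,\quad E_iA_j\mapsto P_2,\quad R_i\ell_j\mapsto\tfrac12P_2,\quad JP_1\mapsto-P_2.
\end{gather*}
The pair $V_1\ell_2$ gives a nonzero multiple of $P_3$. Every other pair gives zero or a multiple of $P_3$.

Write $[A\ell]_\pm=A_1\ell_2\pm A_2\ell_1$, and similarly for other pairs. We suppress the power of $Y$, which is determined by the genus. The symmetric part in excess 4 has dimension 16. It is $d$-acyclic, because the following eight images are independent:
\begin{align*}
J^3[A\ell]_+&\mapsto-3JT[A\ell]_++6J^2A_1A_2,& E_1E_2&\mapsto Q,\\
J^2[E\ell]_+&\mapsto-T[E\ell]_++2J[EA]_++2J^2P_1,& J^2A_1A_2&\mapsto-TA_1A_2,\\
K[A\ell]_+&\mapsto2[V\ell]_+-2[RA]_+,& J[EA]_+&\mapsto2JP_2,\\
J[R\ell]_+&\mapsto-[V\ell]_+-[RA]_++JP_2,& J^2P_1&\mapsto-TP_1-2JP_2.
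\end{align*}
The antisymmetric part has dimension 13. Here there are six independent images, with $c\neq0$:
\begin{align*}
J^4\ell_1\ell_2&\mapsto-6J^2T\ell_1\ell_2+4J^3[A\ell]_-,& J^3[A\ell]_-&\mapsto-3JT[A\ell]_-,\\
J^2[E\ell]_-&\mapsto-T[E\ell]_-+2J[EA]_-,& J[R\ell]_-&\mapsto-[V\ell]_--[RA]_-,\\
JK\ell_1\ell_2&\mapsto-K[A\ell]_--2J[R\ell]_-,& [V\ell]_-&\mapsto cP_3.
\end{align*}
The cocycle $T[E\ell]_-$ is not in their span, so it generates the $d$-cohomology in excess 4.

In excess 2 there are eight generators, and the nonzero differentials are
\[
J^2\ell_1\ell_2\mapsto-T\ell_1\ell_2+2J[A\ell]_-,\qquad J[A\ell]_+\mapsto2A_1A_2,\qquad[E\ell]_+\mapsto2P_1.
\]
The cohomology has basis $T\ell_1\ell_2$, $[E\ell]_-$. In excess 0 the only generator is $\ell_1\ell_2$.

Finally, $\delta_\omega(\ell_1\ell_2Y^5)$ contains $[E\ell]_-Y^5$ with coefficient $\pm1$. Since $\delta_\omega Y=\pm3T$, we also have $\delta_\omega([E\ell]_-Y^5)=\pm15\,T[E\ell]_-Y^4$. So $\delta_\omega$ induces a complex with terms of dimensions $1,2,1$ in which both maps are nonzero. This complex is exact.
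\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:15}]
Neither structure appears in genus 0.

(1) Vanishing holds by \cite[Proposition~1.4 and Theorem~1.5]{CLPW2} and Proposition~\ref{prop:112}. For $1\leq g\leq10$, nonvanishing is computed in \cite[\S6]{CLPW2} when $33\leq3g+2n\leq36$, and otherwise follows from Corollary~\ref{cor:ranges}(1). For $11\leq g\leq18$ and $n\leq5$, the equivariant Euler characteristics in \cite[Figure~1]{CLPW2} are nonzero except at $(11,2)$ and $(12,0)$. Corollary~\ref{cor:ranges}(2) and (3) cover the rest.

(2) Vanishing is proved in \cite[\S4]{PW3}. For $(8,1)$ it also follows from $J\ell_1\mapsto A_1$ above. For $g\leq2000$ and $(g,n)\neq(12,0)$, the weight 11 Euler characteristic is nonzero in the stated range \cite[Theorem~4.1]{PW4}. Corollary~\ref{cor:ranges}(2)--(4) cover the rest.
\end{proof}

\section{A graph complex of divisors in weight 13}

\subsection{The complex}
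For a stable graph $\Gamma$, let $D_\Gamma$ be the normalization of the boundary divisor of $\Mb_\Gamma$. It parametrizes curves together with a node that does not come from an edge of $\Gamma$. Put
\[
\DD(\Gamma)=H^{11,0}(D_\Gamma)\oplus\bigoplus_{l}H^{11,0}(\Mb_\Gamma),
\]
where $l$ runs over half-edges. Define $\gamma\colon\DD(\Gamma)\to H^{12,1}(\Mb_\Gamma)$ to be the Gysin map on the first summand and multiplication by $-\psi_l$ on the summand $l$.

For an edge $e=\{l,l'\}$, the pullback of $D_{\Gamma/e}$ to $\Mb_\Gamma$ is $D_\Gamma\sqcup\Mb_\Gamma$. Define $\DD(\Gamma/e)\to\DD(\Gamma)$ by pullback, placing the component on $\Mb_\Gamma$ in both of the summands $l$ and $l'$. These maps make the $\DD(\Gamma)$ into a graph complex $\DD_g$. The excess class along $\Mb_\Gamma$ is $-\psi_l-\psi_{l'}$, so $\gamma\colon\DD_g\to\GK_g^{12,1}$ is a chain map.

\begin{lem}\label{lem:surj}
If the genera of the vertices of $\Gamma$ add up to at most $2$, then $\gamma$ is surjective on $\DD(\Gamma)$.
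\end{lem}

\begin{proof}
Odd cohomology vanishes below degree 11 \cite{BFP}. So each K\"unneth summand is either $H^{12,1}$ of one vertex, or $H^{11,0}$ of a genus 1 vertex tensored with $H^2$ of a vertex of genus at most 1. Both $H^{13}(\Mb_{g,n})$ and these groups $H^2$ are pushed forward from the boundary, by \cite[Theorem~1.7]{CLPW1} and \cite[Theorem~2.2]{AC}.
\end{proof}

\subsection{Geometric chains}
Call a chain in $\DD_g^\vee$ \emph{geometric} if it lies in the image of $\gamma^\vee$. We write $\equiv$ for equality modulo geometric chains. They form a subcomplex, and contracting any one edge preserves them.

Suppose $\Gamma$ has one vertex $*$ of genus 1 and all other vertices have genus 0. For $C\subset H(v)$, let $t(C)$ denote the summand of $\DD(\Gamma)^\vee$ belonging to the divisor on which $C$ lies on a rational bubble. If $C=\{l\}$, it denotes the summand of the half-edge $l$, and we write $t(l)$. In genus 0 we identify $C$ with its complement. An element of this summand is written $t(C)\otimes\xi$, with $\xi\in\Lambda_S^{10}$. When $v=*$, the element $\xi$ must be a polynomial in $\omega_C$ and the $\omega_l$ with $l\notin C$.

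For $v$ of genus 0, take even symbols $f_l$, $l\in H(v)$, subject to $\sum f_l=0$, and put $f_C=\sum_{l\in C}f_l$. We call a quadratic polynomial in the $f_l$ a \emph{twist} at $v$. The next lemma is the lantern relation for Dehn twists, in the language of divisors.

\begin{lem}\label{lem:twist}
If $v$ has genus $0$ and $\sum_Ca_Cf_C^2=0$, then $\sum_Ca_C\,t(C)\otimes\xi\equiv0$.
\end{lem}

\begin{proof}
The relations among the $\psi$ and boundary classes on $\Mb_{0,H(v)}$ are spanned by $\psi_i+\psi_j=\sum_{C\ni i,\,C\not\ni j}\delta_C$; see \cite[Theorem~2.2]{AC}. On this relation, $t(C)$ takes the value 1 if $C$ separates $i$ from $j$, and 0 otherwise. This is the value of $f_C^2$ at the point where $f_i=1$, $f_j=-1$, and all other $f_l$ vanish. So the given combination annihilates the kernel of $\gamma$.
\end{proof}

Thus a twist defines a chain modulo geometric chains, by $f_C^2\mapsto t(C)$. Contracting an edge between two genus 0 vertices acts on twists by $f_p\mapsto f_B$, where $p$ is the contracted half-edge and $B$ is the set of remaining half-edges at the other vertex. To contract an edge from $v$ to $*$, first eliminate the variable $f_p$ of its half-edge at $v$, and then replace $f_C^2$ by $t(C)$.

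We need one more relation at $*$. Put $t_{il}=t(\{i,l\})-t(i)-t(l)$ and $\partial_l=\partial/\partial\omega_l$. For $i\in S$ and $\zeta\in\Lambda_S^{11}$, set
\[
r_i(\zeta)=\sum_{l\neq i}t_{il}\otimes(\partial_i-\partial_l)\zeta .
\]

\begin{lem}\label{lem:torus}
We have $r_i(\zeta)\equiv0$.
\end{lem}

\begin{proof}
Let $\pi$ forget $i$, and let $\sigma_l$ be its sections. On classes of type $(11,0)$, the map $\pi_*\delta_{C*}$ is the identity for $C=\{i,l\}$ and is zero otherwise, since $H^9$ vanishes. For such a class $q$ we also have $\pi_*(\psi_lq)=\sigma_l^*q$ for $l\neq i$. Finally $\pi_*(\psi_iq)=\sum_l\sigma_l^*q$, because $\psi_i=\delta_{irr}/12+\sum_{C\ni i}\delta_C$ and $\delta_{irr}q=0$. If $\xi$ does not involve $\omega_i$, then $\sigma_{l*}\xi=\xi+\omega_i\partial_l\xi=(\partial_i-\partial_l)(\omega_i\xi)$. Hence
\begin{equation}\label{eq:fiber}
r_i(\omega_i\xi)=\gamma^\vee(\xi\circ\pi_*)\equiv0 .
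\end{equation}

Now suppose $\xi$ involves neither $\omega_i$ nor $\omega_j$. Apply \eqref{eq:fiber} to a point $p$, and attach a bubble carrying $i$ and $j$ at $p$. This gives
\[
\sum_{l\neq i,j}\big(t(\{i,j,l\})-t(\{i,j\})-t(l)\big)\otimes\big(\xi+(\omega_i+\omega_j)\partial_l\xi\big)\equiv0 .
\]
By Lemma~\ref{lem:twist}, applied on the bubble carrying $i,j,l$, we may replace the first factor by $t_{il}+t_{jl}$. So $(r_i+r_j)((\omega_i+\omega_j)\xi)\equiv0$. Subtracting \eqref{eq:fiber} gives $r_i(\omega_j\xi)+r_j(\omega_i\xi)\equiv0$.

Let $\mu$ be a monomial of degree 12. By the last relation, the twelve elements $r_i(\partial_i\mu)$ with $\omega_i$ dividing $\mu$ are congruent to one another. Their sum is $-\sum_{i\neq l}t_{il}\otimes\partial_l\partial_i\mu$, which is zero because $t_{il}$ is symmetric. So each of them is geometric. Every monomial $\zeta$ is of the form $\omega_i\xi$ or $\partial_i\mu$.
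\end{proof}

\section{Infinite families of classes in weight 13}

\subsection{Adding a marked point}
The following is a variant of Petersen's argument in \cite[\S3]{CLPW1}.

\begin{lem}\label{lem:point}
There is a surjection $\gr^W_{13}H^{k+2}_c(\M_{g,n+1})\to\gr^W_{11}H^k_c(\M_{g,n})\otimes\LL$.
\end{lem}

\begin{proof}
Let $\pi$ be the universal curve over $\M_{g,n}$, and let $\psi$ be the first Chern class of its log canonical bundle. For $x\in H^k_c(\M_{g,n})$, the class $\psi\,\pi^*x$ vanishes on the $n$ sections. So it comes from $H_c^{k+2}(\M_{g,n+1})$. Its pushforward is $(2g-2+n)x$. Thus pushforward is a surjection of mixed Hodge structures $H_c^{k+2}(\M_{g,n+1})\to H_c^k(\M_{g,n})\otimes\LL$.
\end{proof}

\subsection{Adding a wheel}
Fix an odd $h\geq3$, and put $g'=g-h\geq2$. Let $\pi_*$ be the chain map from genus $g'$ graphs with one leg $p$ to graphs without legs that forgets $p$ and discards unstable results. Its dual is $\pi^*$, and we use the same notation in genus $h$.

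Define $\kappa\colon X_{g',0}\to X_{g',1}$ as a sum over vertices. At a non-special vertex $w$, attach $p$ with coefficient $\val(w)-2$. At $*$, attach $p$ and replace the decoration $\xi$ by $\sum_{l\in S}(\xi+\omega_p\partial_l\xi)$.

This is a chain map. For edges between non-special vertices, this holds because $\val-2$ is additive. For an edge from $l\in S$ to a vertex with remaining half-edges $B$, the terms supported at this edge and vertex give $|B|$ times the substitution $\omega_l\mapsto\omega_B+\omega_p$, in either order. The map $\kappa$ preserves multiples of $\omega_S$, and $\pi_*\kappa=2g'-2$.

Let $z$ be a cycle in the complex \eqref{eq:qi} for $N=11$ and genus $g'$. Join the leg $p$ of $\kappa z$ to the hair $p'$ of $W_h^\bullet$, forming a bridge, and decorate the result by $t(p')-t(p)$. This defines a chain $U\in\DD_g^\vee$, oriented by the edges of $\kappa z$, then the bridge, then the wheel. It is a cycle, since $\kappa z$ and $W_h^\bullet$ are cycles and contracting the bridge identifies $t(p)$ with $t(p')$.

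\begin{prop}\label{prop:key}
There is a chain $Z\in\DD_g^\vee$ such that $U-\partial Z$ is geometric and is supported on graphs whose vertex genera add up to $1$.
\end{prop}

\begin{proof}
In a term of the cycle $\beta_h$ from \eqref{eq:beta}, let $B$ be the set of half-edges at the special vertex, and let $j\in B$ be the marked one. To \emph{graft} $\beta_h$ onto a genus 0 vertex $v$ is to identify its special vertex with $v$, append its edges to the orientation, and replace $\omega_j$ by $f_j$. The symbols $\omega$ and $f$ obey the same rule under contraction, and $\beta_h$ is a cycle without loops. So in the chains below, the contractions of the grafted edges cancel modulo geometric chains.

Define $Z_1$ by summing over the edges $e$ of each term of $z$, which we write with orientation $o$. Subdivide $e$ by a new vertex $v$ into edges $e_1,e_2$, and graft $\beta_h$ onto $v$. Use the orientation $x_{e_1}o$, with $e$ renamed $e_2$, and the twist $f_j(f_1-f_2)$, where $1,2$ are the halves of $e_1,e_2$ at $v$. Exchanging $e_1$ and $e_2$ changes the sign of both, so $Z_1$ is well defined.

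Since $z$ is a cycle, only the contractions of $e_1$ and $e_2$ survive in $\partial Z_1$. They give one term for each half-edge $l$ of $z$. In this term $B$ is attached to the vertex of $l$, on a bubble with $l$, and the twist is
\begin{equation}\label{eq:t1}
-f_j(2f_l+f_B).
\end{equation}

Define $Z_2$ by extending the leg $p$ of $\kappa z$ to an edge $e_0$ ending at a new vertex $v$, and grafting $\beta_h$ onto $v$. Use the orientation $x_{e_0}o$ and the twist $f_jf_0=-f_jf_B$, where $0$ is the half of $e_0$ at $v$. We omit the term $D=\emptyset$ of \eqref{eq:beta}, for which $v$ is bivalent. In that term, contracting the two edges at $v$ would give $-t(p)$ and $+t(p')$, so its contribution to the boundary would be exactly $U$. Hence $\partial Z_2+U$ is congruent to the sum, over all $D$, of the contractions of $e_0$. That is, it is $\kappa z$ with $B$ attached on a bubble at $p$, with twist
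\begin{equation}\label{eq:t2}
-f_jf_B.
\end{equation}

We now compute $\partial Z_1-(\partial Z_2+U)$, one vertex of $z$ at a time. At a non-special vertex $w$, \eqref{eq:t1} and \eqref{eq:t2} give
\[
-\sum_{l\in H(w)}f_j(2f_l+f_B)+(\val(w)-2)f_jf_B=-2f_j(f_{H(w)}+f_B)=0 .
\]
At $*$, the terms indexed by $l\in S$ in $\partial Z_1$ and in $\kappa$ have the same decoration $\xi+\omega_B\partial_l\xi$. The twists $f_jf_B$ therefore cancel. What remains is
\[
-\sum_{l\in S}t_{jl}\otimes(\xi+\omega_B\partial_l\xi)=-r_j(\omega_B\xi),
\]
where we use that $(\partial_j-\partial_l)(\omega_B\xi)=0$ for $l\in B$. This is geometric by Lemma~\ref{lem:torus}.

Take for $Z$ any lift of $Z_1-Z_2$ obtained by writing the twists as combinations of squares $f_C^2$. The only loops in $Z$ are at $*$, and contracting them gives zero because $H^{11,0}(\Mb_{2,n})=0$. This proves the claim about the support.
\end{proof}

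\begin{proof}[Proof of Theorem~\ref{thm:inj13}]
Write $U-\partial Z=\gamma^\vee\Phi$, where $\Phi\in C^{12,1}_g$ is supported on graphs whose vertex genera add up to 1. Then $\gamma^\vee\partial\Phi=0$. The vertex genera in $\partial\Phi$ add up to at most 2, so $\partial\Phi=0$ by Lemma~\ref{lem:surj}.

Choose a rational weight zero cocycle $\sigma$ of genus $h$ and degree $2h$ with $\langle\sigma,W_h\rangle=1$. Let $x\in\GK^{11,0}_{g'}$ be a cocycle. Define $\tilde y\in\DD_g$ as follows. If $p$ is a half of a bridge that separates a graph into a side of genus $g'$ containing $p$ and a side of genus $h$, the component of $\tilde y$ at $p$ is $\pi^*x\otimes\pi^*\sigma$. All other components are zero. Since $\pi^*x$ and $\pi^*\sigma$ are cocycles, so is $\tilde y$. The cocycle $y=\gamma(\tilde y)$ has degree $\deg x+2h+3$, and
\[
\langle y,\Phi\rangle=\langle\tilde y,U\rangle=\pm\langle\pi^*x,\kappa z\rangle\langle\pi^*\sigma,W_h^\bullet\rangle=\pm(2g'-2)\langle x,z\rangle .
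\]
By \eqref{eq:qi}, the cycles $z$ detect every nonzero class $[x]$. Moreover, $\tilde y$ pairs to zero with the chains $U$ built from wheels of genus other than $h$. So the sum over $h$ of the maps $[x]\mapsto[y]$ is injective in type $(11,0)$.

The same formula $\mp\psi_p\,\pi^*x\otimes\pi^*\sigma$ defines a morphism of motivic structures from the whole weight 11 part, twisted by $\LL$. By complex conjugation, it is injective.
\end{proof}

\section{Euler characteristic of $\gr^W_{13}H^*_c(\M_g)$}

Two values of $g$ are not reached by Theorem~\ref{thm:inj13}. A generating function for the weight 13 Euler characteristic $\chi_{13}$ is given in \cite[\S5]{CLPW1} and evaluated there by computer. We give a version for $n=0$ that can be evaluated by hand.

\begin{prop}\label{prop:chi}
We have $\chi_{13}(\M_{10})=-4$ and $\chi_{13}(\M_{11})=6$.
\end{prop}

\subsection{A generating function}
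Let $z_h$ be the symmetric function recording the equivariant weight zero Euler characteristics of all $\M_{h,n}$, and put $P_d=1+p_d$. By \cite{CFGP}, up to additive constants,
\begin{equation}\label{eq:zh}
\begin{gathered}
z_0-s_{11}=P_1-P_1\sum_d\frac{\mu(d)}d\log P_d,\qquad z_1=P_1-\frac{P_1^2}{4P_2}-\sum_d\frac{\varphi(d)}{2d}\log P_d,\\
z_2=-\frac1{12P_1}+\frac{P_1}{2P_2}-\frac{P_1^2}{6P_3}-\frac{P_1^3}{12P_2^2}-\frac{P_2P_3}{6P_6},\\
z_3=-\frac{P_1^4}{24P_2^3}+\frac{P_1^2}{4P_2^2}-\frac1{8P_2}+\frac{P_1}{2P_3}+\frac{P_2}{4P_4}+\frac{P_1P_3}{6P_6}.
\end{gathered}
\end{equation}
Put $\mathfrak z=-u^{-1}s_{11}+\sum_hu^{h-1}z_h$, normalized to have no constant term. Let $\mathcal Z(V)$ be the plethystic exponential of $\mathfrak z(V)$. It counts possibly disconnected weight zero graphs with legs labeled by $V$, where a single edge is allowed as a component.

The series $\mathcal Z$ is the product of the functions $U_\ell$ in \cite[Theorem~8.1]{CLPW2}; see \cite[Corollary~4.3]{PW2}. The substitution $V\mapsto V-u$ changes only the factor $U_1$, and the functional equation of the Gamma function gives
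\begin{equation}\label{eq:shift}
\Theta(V):=\mathcal Z(V-u)=(1-u)(1+p_1(V))\,\mathcal Z(V).
\end{equation}

A leg attached to a distinguished vertex becomes an edge, of weight $-u$. So a distinguished vertex of genus $a$, decorated by representations with characteristic $G\cdot\sum_ms_m$, acts on $\mathcal Z$ by the shift $V\mapsto V-u$, the factor $u^{a-1}$, and an operator depending on $G$. The factor $s_1$ acts by $-us_1^\perp$, and $s_2$ acts by $u^2s_{11}^\perp$. The factor $s_{1^r}$ acts by setting $V=uw$ and applying $(-1)^r[w^r]$, where $[w^r]$ extracts a coefficient. In particular, a vertex of type $(11,0)$ acts by $T=\sum_{r\geq11}[w^r]$.

Let $\Theta_0,\Theta_1,\Theta_2$ be the values of $\Theta$, $s_1^\perp\Theta$, $s_{11}^\perp\Theta$ at $V=uw$. Let $b,c$ be the values of $s_1^\perp\mathcal Z$, $s_{11}^\perp\mathcal Z$ at $V=0$. We compute $\sum_g\frac12\chi_{13}(\M_g)u^{g-1}$ as the Euler characteristic of $\DD$ plus corrections.

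\emph{The complex $\DD$.} A graph with a chosen boundary divisor is a graph with one more edge, and that edge is chosen. These terms cancel the symmetric combinations of the two halves of an edge. The antisymmetric combinations remain, and contribute $-uT(\Theta_2-c\Theta_0)$. Here and below, the terms with $b$ and $c$ remove disconnected graphs.

\emph{Vertices of weight $2$.} By \cite[Theorem~2.2]{AC}, $H^2(\Mb_{a,n})$ differs from the free span of the boundary and $\psi$ classes by $\sum s_m$ for $a\geq3$, by $-s_1\sum s_m$ for $a=1$, and by $-s_2\sum_{m\geq1}s_m$ for $a=0$. Put $\nu=1+uw-u$. By \eqref{eq:shift}, these three corrections contribute $T$ applied to
\begin{gather*}
u^3(w-1)\Theta_0,\qquad u(1-u)(\nu\Theta_1-b\Theta_0),\\
-u(1-u)\big(\nu\Theta_2+\Theta_1-(b+c)\Theta_0\big)+u(\Theta_2-c\Theta_0).
\end{gather*}

\emph{Vertices of weight $13$.} By \cite[Theorem~1.7 and Corollary~4.9]{CLPW1}, the map $\gamma$ at one vertex is bijective in genus at least 3. In genus 2 it is surjective, and its kernel has the characteristic $s_{1^{10}}\sum s_m$ of the irreducible divisor. In genus 1 its image has characteristic $(s_{21^{10}}+s_{1^{10}}\sum_{k\geq3}s_k)\sum s_m$, so its kernel has characteristic $((s_1+s_2)s_{1^{10}}-s_{21^{10}})\sum s_m$. Since $s_{21^{10}}=s_1s_{1^{11}}-s_{1^{12}}$, the correction is
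\[
[w^{10}](u\Theta_0-u\Theta_1+u^2\Theta_2)-u[w^{11}]\Theta_1+[w^{12}]\Theta_0 .
\]

Put $\Theta_2'=\Theta_2+u^{-1}\Theta_0$ and $c'=c+u^{-1}$. Adding all contributions and using $T((w-1)G)=[w^{10}]G$, we obtain
\begin{multline}\label{eq:gf}
\sum_g\tfrac12\chi_{13}(\M_g)u^{g-1}=-u(1-u)\,T(\Theta_2'-c'\Theta_0)\\
+[w^{10}]\big(u^3\Theta_2'+(u-u^2+u^3)(\Theta_0-\Theta_1)\big)-u[w^{11}]\Theta_1+[w^{12}]\Theta_0 .
\end{multline}

\subsection{Low excess}
\begin{proof}[Proof of Proposition~\ref{prop:chi}]
The genus 0 part of $\mathfrak z(uw)$ is the tripod $u^2w^3$. Remove its contribution $(1-u^2w^3)^{-1}$ from $\mathcal Z$ and from the $\Theta_i$, and set $u=y^3$ and $w=y^{-2}$. From \eqref{eq:zh} we find
\begin{align*}
f:=\mathcal Z&=1-2y^5+2y^7-3y^9+O(y^{10}),\\
a_1:=s_1^\perp\mathfrak z&=-y^{-2}+y^{-1}+y^3-2y^4+2y^6+2y^7+O(y^8),\\
a_2:=s_{11}^\perp\mathfrak z+u^{-1}&=1-2y+y^2+2y^4-5y^5+O(y^6),
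\end{align*}
and $c'=O(y^6)$. By \eqref{eq:shift}, the series $\Theta_0,\Theta_1,\Theta_2'$ are $(1-y^3)f$ times
\[
1+y,\qquad 1+(1+y)a_1,\qquad a_1+(1+y)\Big(a_2+\frac{a_1(y)^2-a_1(y^2)}2\Big),
\]
respectively. Their coefficients $\theta_0(k),\theta_1(k),\theta_2(k)$ of $y^k$ are:
\[
\begin{array}{c|rrrrrrrrrrrr}
k&-4&-3&-2&-1&0&1&2&3&4&5&6&7\\ \hline
\theta_0&0&0&0&0&1&1&0&-1&-1&-2&-2&2\\
\theta_1&0&0&-1&0&2&1&0&1&-1&-8&-1&12\\
\theta_2&1&0&-2&0&1&-2&0&8&-2&-15&&
\end{array}
\]

With the tripods removed, a monomial $u^mw^r$ in the $i$th series satisfies $r\leq m+i$, that is, $r\leq k+3i$ for $k=3m-2r$. So for $g\leq11$, each monomial of the required degree in $y$ is completed by exactly one nonnegative power of $u^2w^3$ to the monomial extracted in \eqref{eq:gf}. Put $e=3g-25$ and $\theta=\theta_0-\theta_1$. Then
\begin{multline*}
\tfrac12\chi_{13}(\M_g)=\sum_{k\geq0}\big(\theta_2(e-6-2k)-\theta_2(e-3-2k)\big)+\theta_2(e-7)\\
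+\big(\theta(e-1)-\theta(e-4)+\theta(e-7)\big)-\theta_1(e-3)+\theta_0(e-2).
\end{multline*}
For $g=10$ this is $0-2+1-0-1=-2$. For $g=11$ it is $9-2-10+8-2=3$.
\end{proof}

As a check, the formula gives $\chi_{13}(\M_8)=0$ and $\chi_{13}(\M_9)=2$, in agreement with \cite[Proposition~1.1 and Theorem~1.2]{CLPW2}. Carrying the expansions three orders further gives $\chi_{13}(\M_{12})=-6$, in agreement with \cite[Corollary~1.8]{CLPW1}.

\begin{proof}[Proof of Theorem~\ref{thm:13}]
There is no weight 13 cohomology in genus 0, and none for $3g+2n\leq25$ by \cite[Proposition~1.1]{CLPW2}. Let $g\geq1$. The cases $3g+2n\in\{26,27\}$ are \cite[Theorem~1.2]{CLPW2}, so assume $3g+2n\geq28$.

If $n\geq1$ and $(g,n)\neq(8,2)$, apply Lemma~\ref{lem:point} and Theorem~\ref{thm:15}(2) to $\M_{g,n-1}$. For $(8,2)$, we have $\gr^W_{13}H^{23}_c(\M_{8,2})\cong V_{1^2}\otimes\LL\s_{12}$ by \cite[Theorem~1.3]{Belli}.

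If $n=0$, then $g\geq10$. For $g=10$ and $g=11$, use Proposition~\ref{prop:chi}. For $g\geq12$, use Theorem~\ref{thm:inj13} with $h=3$, together with Theorem~\ref{thm:15}(2) for $\M_{g-3}$.
\end{proof}

\end{document}
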